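\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\PBun}{\mathsf{PBun}}
\newcommand{\Tvs}{2\mathsf{Vect}}
\newcommand{\fvs}{\mathsf{FinVect}}
\newcommand{\cen}{\mathsf{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DW}{DW}
\DeclareMathOperator{\id}{id}
\newcommand{\bigbox}{\mathop{\boxtimes}}

\begin{document}

\begin{center}
{\LARGE\bfseries Dimensional Reduction, Orbifold Theories\\[0.5ex] and Internal Direct Sums}\\[3ex]
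Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of M\"uller-Woike that the dimensional reduction of an extended topological orbifold theory is a direct sum of orbifold theories. The summands are realized inside the reduced theory, whose own monoidal structure then provides the isomorphism together with its coherence data. The only computation with orbifolds that remains is to sort the terms of a limit and of a finite sum.
\end{abstract}

\tableofcontents

\section{Introduction}
This note gives a direct proof of the decomposition formula of M\"uller and Woike \cite{mw} for the dimensional reduction of an orbifold theory.

By an extended topological field theory of dimension $n$ we mean a symmetric monoidal functor $\Cob_n\to\Tvs$ from the oriented cobordism bicategory to the bicategory of complex Kapranov-Voevodsky 2-vector spaces. For a finite group $G$, a $G$-equivariant theory is defined on cobordisms with a map to $BG$ and is required to be homotopy invariant \cite{turaev,extofk}. Schweigert and Woike \cite{swpar,extofk} attach to each such theory $Z$ an ordinary one, the orbifold theory $Z/G$.

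A closed oriented $r$-manifold $T$ turns an $(n+r)$-dimensional theory $E$ into the $n$-dimensional theory $\Red_TE=E(-\times T)$. An equivariant theory $Z$ has one such reduction $(\Red_TZ)^P$ for each $G$-bundle $P$ over $T$. It is obtained by admitting only those maps $X\times T\to BG$ which classify $P$ on every slice $\{x\}\times T$, and it is equivariant for the group $\Aut(P)$. The result we reprove is \cite[Theorem~3.3]{mw}:

\medskip\noindent\textbf{Theorem~\ref{thm}.} \textsl{For every finite group $G$, every extended $G$-equivariant theory $Z$ of dimension $n+r$ and every closed oriented $r$-manifold $T$, there is a canonical isomorphism of $n$-dimensional extended theories
\[
\Red_T\frac ZG\;\cong\bigoplus_{[P]\in\pi_0(\PBun_G(T))}\frac{(\Red_TZ)^P}{\Aut(P)}\ .
\]}

The proof in \cite{mw} has four parts. Orbifoldization is extended from groups to groupoids. It is shown to commute with reduction, by comparing theories with values in a bicategory of spans of groupoids. Theories whose target is a disjoint union are split by means of a coproduct of symmetric monoidal bicategories. Finally, the orbifold by a disjoint union of groupoids is identified with a direct sum; this is \cite[Lemma~2.5]{mw}, whose verification is left there as a computation.

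We use none of these four statements. Instead, we observe that each summand is already contained in $E=\Red_T(Z/G)$, as the part supported on maps of type $P$. The isomorphism is then simply \emph{multiplication in $E$}, that is, the monoidal structure of $E$ restricted to these parts. Its coherence is inherited from $E$, and everything else need only be checked on connected manifolds (Lemma~\ref{lem}). Over a connected manifold every map has exactly one type, and the theorem follows. No theories with values in spans are compared, and no limit or integral over a product of groupoids has to be evaluated. Besides the constructions needed to state the theorem, we rely only on Mac Lane's coherence theorem, applied to a Grothendieck construction.

The geometric observation about types is not new. It underlies \cite{mw}, and also an argument for non-extended untwisted Dijkgraaf-Witten theories that Qiu and Wang attribute to a referee \cite[footnote~1]{qw}; see \cite[Theorem~4.18]{rsp} for the reduction of more general non-extended theories of this kind. The idea of cutting summands out of a theory and testing the decomposition on connected manifolds comes from Sawin's proof of \cite[Theorem~1]{sawin}, which concerns non-extended theories. Lemma~\ref{lem} is a bicategorical form of the last step of that proof.

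In Section~\ref{secdw} we recover the decomposition of Dijkgraaf-Witten theories conjectured in \cite{qw} and proved in \cite{mw}.

\section{Extended field theories, their sums and their orbifolds}
In this section we fix notation, prove the criterion for direct sums and recall the orbifold construction. Throughout, $n\ge2$, manifolds are compact and oriented, and connected manifolds are non-empty. We write $S$, $\Sigma\colon S_0\to S_1$ and $M\colon\Sigma_a\Rightarrow\Sigma_b$ for objects, 1-morphisms and 2-morphisms of $\Cob_n$, and $X$ for any of the three.

\subsection{Extended field theories}\label{sectft}
We spell out the usual definitions \cite[Chapter~2]{sp} on objects of the categories involved. Functors out of a Deligne product, and transformations between them, will be specified on pure tensors. In addition to its values $E(X)$, a theory $E$ has the following \emph{structure maps}:
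\begin{itemize}[itemsep=0pt]
\item gluing isomorphisms $\gamma\colon E(\Sigma')E(\Sigma)\to E(\Sigma'\circ\Sigma)$ and $\varepsilon\colon E(S\times[0,1])\to\id$;
\item product equivalences $E(S)\boxtimes E(S')\to E(S\sqcup S')$, written $x\boxtimes y\mapsto x\odot y$, and a unit $1\in E(\emptyset)\simeq\fvs$, with associativity, unit and symmetry constraints;
\item natural isomorphisms $\mu\colon E(\Sigma)x\odot E(\Sigma')y\to E(\Sigma\sqcup\Sigma')(x\odot y)$.
\end{itemize}
Diffeomorphisms act through their mapping cylinders, and we count these actions among the structure maps.

Consider the category of pairs $(S,x)$ with $x\in E(S)$, in which a morphism $(S,x)\to(S',x')$ is a diffeomorphism $f\colon S\to S'$ together with a morphism $f_*x\to x'$. It is symmetric monoidal under $\odot$, as is the Grothendieck construction of any symmetric lax monoidal pseudofunctor to categories \cite{mv}. By Mac Lane's theorem \cite{maclane}, two composites of constraints between the same formal products agree if they permute the factors in the same way.

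A \emph{partition} of $X$ is a decomposition into finitely many disjoint open and closed pieces $X^\alpha$, which may be empty. Given a partition of $S$ and objects $x^\alpha\in E(S^\alpha)$, we multiply the $x^\alpha$ and transport the result along $\bigsqcup_\alpha S^\alpha\cong S$. This gives an object $\bigodot_\alpha x^\alpha\in E(S)$. By Mac Lane's theorem it is independent of order, brackets and unit factors up to canonical isomorphisms, which we call \emph{rearrangements}. In the same way, a partition of $\Sigma$ gives
\[
\mu\colon\ \bigodot_\alpha E(\Sigma^\alpha)x^\alpha\xrightarrow{\ \cong\ }E(\Sigma)\bigodot_\alpha x^\alpha\ .
\]
The axioms that the constraints are modifications and that the product is pseudonatural now read as follows.
\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item\label{m1} $\mu$ commutes with rearrangements. In particular, it may be computed in stages.
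\item\label{m2} $\mu$ commutes with gluing: $\mu\circ\bigodot\gamma=\gamma\circ E(\Sigma')(\mu)\circ\mu$ and $\bigodot\varepsilon=\varepsilon\circ\mu$.
\item\label{m3} $\mu\circ\bigodot_\alpha E(M^\alpha)=E(M)\circ\mu$ for every partition of $M$.
\end{enumerate}

An \emph{isomorphism} of theories $\Phi\colon D\to E$ is a symmetric monoidal pseudonatural equivalence. It consists of equivalences $\Phi_S\colon D(S)\to E(S)$ and natural isomorphisms
\[
\Phi_\Sigma\colon\Phi_{S_1}D(\Sigma)\to E(\Sigma)\Phi_{S_0}\ ,\qquad \Phi(x)\odot\Phi(y)\cong\Phi(x\odot y)\ ,\qquad 1\cong\Phi(1)\ .
\]
These have to commute with the constraints and with $\gamma$, $\varepsilon$ and $\mu$, and for all $M$ they have to satisfy
\begin{equation}\label{eqnat}
\Phi_{\Sigma_b}\circ\Phi_{S_1}D(M)=E(M)\Phi_{S_0}\circ\Phi_{\Sigma_a}\ .
\end{equation}

\subsection{Internal direct sums}
Let $(E^i)_{i\in I}$ be a finite family of theories. Its direct sum $D=\bigoplus_iE^i$ is defined by adding the $E^i$ on connected manifolds and taking tensor products over components \cite{dj}, \cite[Remark~2.2]{mw}. We multiply out these tensor products. A \emph{coloring} of $X$ is a locally constant function $c\colon X\to I$, or equivalently a partition into pieces $X^i=c^{-1}(i)$. Then
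\begin{equation}\label{eqsum}
D(S)=\bigoplus_c\bigbox_iE^i(S^i)\ ,\qquad
D(\Sigma)=\bigoplus_c\bigbox_iE^i(\Sigma^i)\ ,\qquad
D(M)=\sum_c\bigbox_iE^i(M^i)\ ,
\end{equation}
where $c$ runs over the colorings of $S$, $\Sigma$ and $M$, respectively. In the last two formulae, the term of $c$ leads from the summand given by the restriction of $c$ to the source to the summand given by its restriction to the target. It is zero on all other summands. The structure maps of $D$ are those of the $E^i$, applied color by color. Note that $E^i(X)$ is the term of the constant coloring $i$.

A direct summand of a 2-vector space is the full subcategory spanned by some of its simple objects, and the remaining ones span its complement. We extend functors between summands by zero to the ambient categories.

\begin{definition}
A theory $E'$ is a \emph{sector} of a theory $E$ if
\begin{enumerate}[label=(\alph*),itemsep=0pt]
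\item each $E'(S)$ is a direct summand of the category $E(S)$;
\item each $E'(\Sigma)$ is a direct summand of the functor $E(\Sigma)$, with a given inclusion $\iota$ and projection $p$;
\item the inclusions in (a) and (b) commute with the structure maps of $E'$ and $E$, and so do the projections.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem}
Let $(E^i)_{i\in I}$ be finitely many sectors of $E$, with inclusions $\iota^i$ and projections $p^i$. Suppose that for all \emph{connected} $S$, $\Sigma$ and $M$ we have, with respect to these inclusions and projections,
\begin{equation}\label{eqconn}
E(S)=\bigoplus_iE^i(S)\ ,\qquad E(\Sigma)=\bigoplus_iE^i(\Sigma)\ ,\qquad E(M)=\sum_i\iota^i\circ E^i(M)\circ p^i\ .
\end{equation}
Then multiplication in $E$ is an isomorphism of theories $\Phi\colon\bigoplus_iE^i\to E$.
\end{lemma}

\begin{proof}
Let $D$ be as in \eqref{eqsum}. On the term of a coloring we put $\Phi_S(\bigbox_ix^i)=\bigodot_ix^i$ and
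\[
\Phi_\Sigma\colon\quad\bigodot_iE^i(\Sigma^i)x^i\xrightarrow{\ \odot_i\iota^i\ }\bigodot_iE(\Sigma^i)x^i\xrightarrow{\ \mu\ }E(\Sigma)\bigodot_ix^i\ .
\]
As monoidal data we take the rearrangements $(\bigodot_ix^i)\odot(\bigodot_iy^i)\cong\bigodot_i(x^i\odot y^i)$ and $1\cong\bigodot_i1$.

\medskip\noindent\emph{Step 1: $\Phi$ commutes with the structure maps.} It is enough to check this for fixed colorings of the manifolds involved. By (c), we can move the $\iota^i$ past the structure maps of the $E^i$, which are thereby replaced by those of $E$. What remains is in each case an identity in $E$:
\begin{itemize}[itemsep=0pt]
\item For $\gamma$ and $\varepsilon$, it is \ref{m2} for the partition into colors.
\item For $\mu$ and a partition of $\Sigma$ into pieces $\Sigma^\alpha$, both sides are the map $\mu$ for the pieces $\Sigma^i\cap\Sigma^\alpha$. One side computes it first in $\alpha$ and then in $i$, and the other in the opposite order. They agree by \ref{m1}.
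\item A constraint of $D$ is sent by $\Phi$ to a product over $i$ of constraints of $E$. So both sides of the associativity, unit and symmetry axioms are rearrangements with the same permutation. They agree by Mac Lane's theorem.
\end{itemize}

\noindent\emph{Step 2: $\Phi_S$ and $\Phi_\Sigma$ are invertible.} Apply Step~1 to the partition into components. The products of $D$ and $E$ are equivalences and their maps $\mu$ are isomorphisms, so they identify $\Phi_S$ and $\Phi_\Sigma$ with the tensor products of the corresponding maps for the components. This includes the empty manifold, for which the product is empty.

For connected $S$, the functor $\Phi_S$ is the first identification in \eqref{eqconn}. Hence all $\Phi_S$ are equivalences, and we use them to identify $D(S)$ with $E(S)$. The term of the constant coloring $i$ is then the summand $E^i(S)$, so extension by zero has the same meaning on both sides. For connected $\Sigma$, the map $\Phi_\Sigma$ is now the second identification in \eqref{eqconn}. Hence all $\Phi_\Sigma$ are isomorphisms.

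\medskip\noindent\emph{Step 3: \eqref{eqnat} holds.} Identify $D(\Sigma)$ with $E(\Sigma)$ through $\Phi_\Sigma$, for every $\Sigma$. By the definition of $\Phi_\Sigma$, the map $\iota^i$ is the inclusion of the term of the constant coloring $i$. We claim that $p^i$ is the projection onto this term. It is the identity there, since $p^i\iota^i=\id$. Any other coloring gives some component of $\Sigma$ a color $j\ne i$. On that component $p^i\iota^j=0$ by \eqref{eqconn}, and as $p^i$ commutes with $\mu$, it vanishes on the whole term. This proves the claim.

A connected $M$ has only constant colorings. So \eqref{eqsum} becomes $D(M)=\sum_i\iota^i\circ E^i(M)\circ p^i$, which is $E(M)$ by \eqref{eqconn}. For arbitrary $M$, Step~1 and \ref{m3} for $D$ and $E$ show that \eqref{eqnat} is the product of the same equations for the components of $M$.
\end{proof}

\subsection{The orbifold theory}\label{secorb}
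Let $G$ be a finite group and $BG$ a classifying space, by which we mean a path connected space with fundamental group $G$ and no higher homotopy groups. We write $\Pi(X,BG)$ for the essentially finite groupoid of maps $X\to BG$ and homotopy classes of homotopies. Let $Z$ be a $G$-equivariant theory. A homotopy $h\colon\xi\to\xi'$ of maps on $S$ acts by a functor $Z(S,\xi)\to Z(S,\xi')$, $x\mapsto h.x$, through the cylinder over $S$.

The theorem of Schweigert and Woike \cite[Section~3]{extofk}, \cite[Sections~3 and~4]{swpar} says that the following prescription is an extended theory $Z/G$.
\begin{enumerate}[label=(O\arabic*)]
\item\label{o1} $(Z/G)(S)$ is the category of parallel sections over $\Pi(S,BG)$. Such a section $s$ consists of objects $s(\xi)\in Z(S,\xi)$ and coherent isomorphisms $h.s(\xi)\cong s(\xi')$ for $h\colon\xi\to\xi'$.

\item\label{o2} On a 1-morphism,
\[
\big((Z/G)(\Sigma)s\big)(\xi)=\lim_{(\varphi,h)}\ h.Z(\Sigma,\varphi)\,s(\varphi|_{S_0})\ .
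\]
The limit runs over the groupoid of pairs $\varphi\in\Pi(\Sigma,BG)$, $h\colon\varphi|_{S_1}\to\xi$. We denote its projections by $\pi_{\varphi,h}$ and put $\pi_\varphi=\pi_{\varphi,\id}$. By homotopy extension, every pair is isomorphic to one with $h=\id$, so a map into the limit is determined by its composites with the $\pi_\varphi$.

\item\label{o3} On a 2-morphism,
\[
\pi_{\varphi,h}\circ(Z/G)(M)=\sum_{[\psi,g]}\frac{z_{\psi,g,h}\circ\pi_{\psi|_{\Sigma_a},h'}}{|\Aut(\psi,g)|}\ .
\]
The sum runs over the isomorphism classes of pairs $\psi\in\Pi(M,BG)$, $g\colon\psi|_{\Sigma_b}\to\varphi$. Here $h'$ is the concatenation of $\psi|_{S_1\times[0,1]}$, $g|_{S_1}$ and $h$. The map $z_{\psi,g,h}$ is $Z(M,\psi)$, combined with parallel transport along $g$, $h$ and the cylinders in $\partial M$.

\item\label{o4} The structure maps are induced pointwise by those of $Z$. Thus $(s\odot s')(\xi\sqcup\xi')=s(\xi)\odot s'(\xi')$, with the unit and the constraints of $Z$. Up to the corresponding structure map of $Z$, we have
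\[
\pi_{\varphi'\cup\varphi}\circ\gamma=Z(\Sigma',\varphi')(\pi_\varphi)\circ\pi_{\varphi'}\ ,\qquad
\pi_{\varphi\sqcup\varphi'}\circ\mu=\pi_\varphi\odot\pi_{\varphi'}\ ,
\]
and $\varepsilon$ is the projection at the constant homotopy. Diffeomorphisms act by transporting the maps to $BG$ and by their action on the values of $Z$.
\end{enumerate}

\begin{remark}\label{remmodel}
The model of $BG$ does not matter. A weak equivalence $b\colon B'\to BG$ induces equivalences $\Pi(X,B')\to\Pi(X,BG)$ that commute with restriction, and hence equivalences of the indexing groupoids in \ref{o1}--\ref{o3}. Pullback along an equivalence preserves categories of parallel sections, limits and the weighted sums in \ref{o3}. It matches $\pi_{b\varphi}$ with $\pi_\varphi$, so it also respects \ref{o4}. Therefore $Z/G\cong(b^*Z)/G$.
\end{remark}

\section{Dimensional reduction of orbifold theories}
Fix a closed $r$-manifold $T$ and a $G$-equivariant theory $Z$ of dimension $n+r$. As usual, we suppress the canonical diffeomorphisms by which $-\times T$ commutes with disjoint unions, gluings and cylinders. The set $I=\pi_0(\PBun_G(T))$ of isomorphism classes of $G$-bundles over $T$ is finite.

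\begin{definition}
A map $\varphi\colon X\times T\to BG$ has \emph{type $P$} if $\varphi(x,-)\colon T\to BG$ classifies the bundle $P$ for every $x\in X$.
\end{definition}

The maps $T\to BG$ that classify $P$ form a path component $B_P$ of the mapping space $BG^T$. It is classical that $B_P$ is a classifying space of the finite group $\Aut(P)$, see \cite{gottlieb} or \cite[Proposition~2.4]{ab}. A map $X\to B_P$ is the same as a map $X\times T\to BG$ of type $P$, and the $\Aut(P)$-equivariant theory of \cite[Section~3]{mw} is
\begin{equation}\label{eqred}
(\Red_TZ)^P(X,\varphi)=Z(X\times T,\varphi)\qquad\text{for $\varphi$ of type $P$},
\end{equation}
with the structure maps of $Z$. By Remark~\ref{remmodel}, its orbifold is unchanged if $B_P$ is replaced by another model of $B\!\Aut(P)$.

\begin{theorem}[{M\"uller-Woike \cite[Theorem~3.3]{mw}}]\label{thm}
For every finite group $G$, every extended $G$-equivariant theory $Z$ of dimension $n+r$ and every closed oriented $r$-manifold $T$, there is a canonical isomorphism of $n$-dimensional extended theories
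\[
\Red_T\frac ZG\;\cong\bigoplus_{[P]\in\pi_0(\PBun_G(T))}\frac{(\Red_TZ)^P}{\Aut(P)}\ .
\]
\end{theorem}

\begin{proof}
Put $E=\Red_T(Z/G)$ and $E^P=(\Red_TZ)^P/\Aut(P)$. Homotopic maps classify isomorphic bundles, so the maps of type $P$ form a union of components of the groupoid $\Pi(X\times T,BG)$. This full subgroupoid is $\Pi(X,B_P)$. By \eqref{eqred}, we therefore obtain the formulae \ref{o1}--\ref{o4} for $E^P$ from those for $E$ by keeping only the maps of type $P$. The terms that are kept, and their weights, do not change.

It follows that $E^P$ is a sector of $E$. Indeed, parallel sections and limits split over the components of a groupoid, and the restriction of a map of type $P$ to $S_0\times T$ or $S_1\times T$ has type $P$. This gives (a) and (b), with extension by zero as inclusion and restriction as projection. Moreover, a glued map $\varphi'\cup\varphi$ or a disjoint union of two maps has type $P$ if and only if both parts do, and types are preserved by constant homotopies and by diffeomorphisms of $X$. So the formulae in \ref{o4} commute with restriction and with extension by zero, which is (c).

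Now let $X$ be connected. A path from $x$ to $x'$ gives a homotopy from $\varphi(x,-)$ to $\varphi(x',-)$, so every map $\varphi\colon X\times T\to BG$ has exactly one type. In other words,
\[
\Pi(X\times T,BG)=\bigsqcup_{[P]\in I}\Pi(X,B_P)\ .
\]
We sort $\xi$ in \ref{o1}, $\varphi$ in \ref{o2} and $\psi$ in \ref{o3} by type and find
\[
E(S)=\bigoplus_{[P]}E^P(S)\ ,\qquad E(\Sigma)=\bigoplus_{[P]}E^P(\Sigma)\ ,\qquad E(M)=\sum_{[P]}\iota^P\circ E^P(M)\circ p^P
\]
for connected $S$, $\Sigma$ and $M$. Lemma~\ref{lem} now gives the isomorphism. It is canonical: $E^P$ depends only on the class of $P$, and $\Phi$ is built from extension by zero and the monoidal structure of $Z/G$.
\end{proof}

\begin{remark}
The proof gives a formula for the isomorphism. Let $S$ be partitioned into pieces $S^P$ and let $s^P\in E^P(S^P)$. Then
\[
\Phi_S\Big(\bigbox_{[P]}s^P\Big)(\xi)=
\begin{cases}
\ \bigodot_{[P]}s^P(\xi|_{S^P\times T})&\text{if $\xi|_{S^P\times T}$ has type $P$ for all $[P]$,}\\[0.5ex]
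\ 0&\text{otherwise,}
\end{cases}
\]
where the product on the right is that of $Z$.
\end{remark}

\section{The case of Dijkgraaf-Witten theories}\label{secdw}
The untwisted extended Dijkgraaf-Witten theory $\DW_G$ is the orbifold of the trivial $G$-equivariant theory \cite[Section~5]{mwgerbes}. By \eqref{eqred}, all reductions of the trivial theory are trivial. For $T=\mathbb S^1$, isomorphism classes of bundles correspond to conjugacy classes in $G$, and the bundle with holonomy $g$ has the centralizer $\cen(g)$ as its automorphism group. Theorem~\ref{thm} thus specializes to the following result of \cite{mw}, whose second part contains the conjecture of Qiu-Wang \cite{qw}.

\begin{corollary}
For every finite group $G$ and every closed oriented manifold $T$,
\[
\Red_T\DW_G\cong\bigoplus_{[P]\in\pi_0(\PBun_G(T))}\DW_{\Aut(P)}\ ,\qquad\text{and in particular}\qquad
\Red_{\mathbb S^1}\DW_G\cong\bigoplus_{[g]\in G/G}\DW_{\cen(g)}\ ,
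\]
where $G/G$ is the set of conjugacy classes.
\end{corollary}

Theorem~\ref{thm} applies equally to the equivariant theory of a cocycle $\omega\in Z^{n+r}(BG;\mathrm U(1))$. The description of the resulting summands by the transgression of $\omega$ is a separate statement that does not involve orbifolds, for which we refer to \cite[Proposition~4.1]{mw}.

\end{document}
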